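\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.15in]{geometry}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Leaves of arbitrary dimension and the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leaves of a $1$-Lipschitz map $u\colon\R^n\to\R^m$ are the maximal sets on which $u$ is an isometry. Klartag conjectured that the conditional measures on the leaves inherit the curvature-dimension condition $CD(\kappa,N)$, and Ciosmak proved this for leaves of dimension $m$.

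We settle the conjecture for leaves of every dimension $k\geq1$. It is true if $k\in\{m,n-1,n\}$ and false otherwise. In particular it fails for maps from $\R^3$ to $\R^2$.

We also prove a sharp substitute, valid for all $k$. The conditional measures of the Lebesgue measure are equivalent to the Hausdorff measures on the leaves and have the measure contraction property. Their densities are $\frac1{n-k}$-concave up to a factor $Q\leq2^{(m-k)/2}$. We find the optimal value of $Q$ for all $n$, $m$ and $k$.
\end{abstract}

\section{Introduction}

The method of localisation proves an inequality on a space of high dimension by cutting the space into needles that retain its convexity. It goes back to Payne and Weinberger \cite{PW}, Gromov and Milman \cite{GM} and Lov\'asz and Simonovits \cite{LS}. Klartag \cite{Klartag} obtained the needles as the transport rays of a real-valued $1$-Lipschitz function, and showed that they inherit the curvature-dimension condition $CD(\kappa,N)$. In \cite[Chapter 6]{Klartag} he proposed an extension to vector-valued maps, which is the subject of this paper.

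Let $u\colon\R^n\to\R^m$ be $1$-Lipschitz with respect to the Euclidean norms. A \emph{leaf} of $u$ is a maximal set on which $u$ preserves distances. Leaves are closed convex sets of dimension at most $\min\{m,n\}$, and almost every point lies in exactly one of them. A finite absolutely continuous measure $\mu$ therefore disintegrates into conditional measures $\mu_\cS$ on the leaves $\cS$. Klartag's conjecture states that if $\mu$ satisfies $CD(\kappa,N)$, then so does almost every $\mu_\cS$. Ciosmak \cite{C19,C21} proved this for the leaves of dimension $m$. To our knowledge the case of lower dimension has remained open, and it was not known in general whether $\mu_\cS$ has a density.

We treat leaves of all dimensions. For $1\leq k\leq\min\{m,n\}$ put
\begin{equation}\label{eqn:Q}
\ell=\min\Big\{m-k,\,2\Big\lfloor\frac{n-k}2\Big\rfloor\Big\},\qquad
Q(n,m,k)=\begin{cases}2^{\ell/2}&\text{if $\ell$ is even,}\\(4-2\sqrt2)\,2^{(\ell-1)/2}&\text{if $\ell$ is odd.}\end{cases}
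\end{equation}
Thus $Q(n,m,k)\leq2^{(m-k)/2}$ for every $n$, and $Q(n,m,k)=1$ exactly when $k\in\{m,n-1,n\}$.

We write $\lambda$ for the Lebesgue measure, $\cH_k$ for the $k$-dimensional Hausdorff measure, and $\inte\cS$ for the relative interior of $\cS$. As in \cite{C19}, $CC(\R^n)$ is the Polish space of non-empty closed convex subsets of $\R^n$ with the Wijsman topology, which is generated by the functions $C\mapsto\dist(x,C)$.

\begin{theorem}\label{thm:main}
Let $u\colon\R^n\to\R^m$ be $1$-Lipschitz. There exist a $\sigma$-finite Borel measure $\nu$ on $CC(\R^n)$, concentrated on the leaves of $u$, and a Borel function $(\cS,x)\mapsto h_\cS(x)$ such that
\begin{equation}\label{eqn:dis}
\lambda(A)=\int_{CC(\R^n)}\Big(\int_{A\cap\inte\cS}h_\cS\,d\cH_{\dim\cS}\Big)d\nu(\cS)\quad\text{for every Borel set }A\subset\R^n.
\end{equation}
For $\nu$-almost every leaf $\cS$, the function $h_\cS$ is positive and locally Lipschitz on $\inte\cS$. Moreover, if $k=\dim\cS$ satisfies $1\leq k\leq n-1$ and $d=n-k$, then for all $x,y\in\inte\cS$ and $t\in(0,1)$
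\begin{align}
h_\cS\big((1-t)x+ty\big)&\geq(1-t)^dh_\cS(x),\label{eqn:mcp}\\
h_\cS\big((1-t)x+ty\big)&\geq\frac1{Q(n,m,k)}\Big((1-t)h_\cS(x)^{1/d}+th_\cS(y)^{1/d}\Big)^d.\label{eqn:qcd}
\end{align}
If $k=n-1$, then $h_\cS$ is affine, and if $k=n$, then it is constant.
\end{theorem}

The measure $\nu$ is unique up to equivalence, and $h_\cS$ is unique up to a constant factor; see Remark \ref{rmk:unique}. Inequality \eqref{eqn:mcp} gives the measure contraction property $MCP(0,n)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} on the leaf. Inequality \eqref{eqn:qcd} is of the type introduced by E.~Milman \cite{Milman} under the name of quasi curvature-dimension condition. Both inequalities are optimal.

\begin{theorem}\label{thm:sharp}
Let $1\leq k\leq\min\{m,n-1\}$ and $0<Q'<Q(n,m,k)$. There is a $1$-Lipschitz map $u\colon\R^n\to\R^m$ for which \eqref{eqn:qcd}, with $Q'$ in place of $Q(n,m,k)$, fails on a set of $k$-dimensional leaves of positive measure. The exponent $d$ in \eqref{eqn:mcp} cannot be lowered.
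\end{theorem}

The next theorem answers Klartag's conjecture. The condition $CD(\kappa,N)$ and its weak form, for densities that need not be smooth, are recalled in Section \ref{sec:curv}.

\begin{theorem}\label{thm:cd}
Let $1\leq k\leq\min\{m,n\}$. Let $\mu$ be a finite measure with smooth positive density on a non-empty open convex set $\Omega\subset\R^n$, and suppose that $\mu$ satisfies $CD(\kappa,N)$ for some $\kappa\in\R$ and $N\in(-\infty,1)\cup[n,\infty]$.
\begin{enumerate}[i)]
\item\label{i:near} For every $1$-Lipschitz map $u\colon\R^n\to\R^m$ and almost every leaf $\cS$ of dimension $k$, there is a measure $\mu'_\cS$ on $\Omega\cap\inte\cS$ that satisfies $CD(\kappa,N)$ weakly and such that
\begin{equation*}
\mu_\cS\leq\mu'_\cS\leq Q(n,m,k)^{\lceil\log_2(k+1)\rceil}\mu_\cS.
\end{equation*}
\item\label{i:true} If $k\in\{m,n-1,n\}$, then for every such $u$ and almost every such $\cS$ the measure $\mu_\cS$ has a smooth positive density on $\Omega\cap\inte\cS$ and satisfies $CD(\kappa,N)$.
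\item\label{i:false} If $k\notin\{m,n-1,n\}$, then for every $\kappa'\in\R$ there is a $1$-Lipschitz map $u\colon\R^n\to\R^m$ with a set of $k$-dimensional leaves of positive measure on which $\mu_\cS$ satisfies $CD(\kappa',N')$ for no $N'$, not even weakly.
\end{enumerate}
\end{theorem}

The case $k=m$ of \ref{i:true}) is Ciosmak's theorem. Our argument gives a new proof of the curvature bound in that case, and we quote his result only for the smoothness of the density. The loss in \ref{i:near}) is bounded independently of $n$. For example, if $m=2$, then the conditional measures of a Gaussian measure on one-dimensional leaves need not be log-concave, but they are within a factor $4-2\sqrt2<1.18$ of log-concave measures.

Some statement about Lipschitz maps is needed even for the existence of $h_\cS$, since there are families of disjoint segments in $\R^3$ whose conditional measures are Dirac masses \cite{Larman,AKP}. The proof in \cite{C19,C21}, which follows \cite{CFM}, rests on a Lipschitz estimate for $Du$ on leaves of dimension $m$. We use no regularity of the directions of the leaves. Instead we compare parallel sections of a family of leaves. This strategy, and bounds of the form \eqref{eqn:mcp}, come from the work of Caravenna \cite{Caravenna} on transport rays and of Caravenna and Daneri \cite{CD} on faces of convex functions; see also \cite{BD}.

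To compare two sections, we approximate the correspondence between them by optimal plans for the costs
\begin{equation*}
\norm{x-y}^2-\theta\norm{u(x)-u(y)}^2,\qquad\theta\uparrow1.
\end{equation*}
These plans are supported on Lipschitz graphs, by a variant of an argument of Minty \cite{Minty} that was applied to optimal transport in \cite{MPW}. We then estimate Jacobians, as in McCann's displacement interpolation \cite{McCann}. The new feature is that the derivative of the transport may have non-real eigenvalues. The constant \eqref{eqn:Q} comes from a sharp bound on their arguments, and the counterexamples come from realising the extremal matrices by actual maps $u$.

We do not know whether $h_\cS$ is smooth when $k<\min\{m,n-1\}$, nor whether the exponent $\lceil\log_2(k+1)\rceil$ is needed.

\section{Outline of the article}

Section \ref{sec:partition} collects the facts about leaves that we take from \cite{C19,C21} and deals with measurability. In Section \ref{sec:phases} we prove the determinant inequality from which the constant $Q(n,m,k)$ arises. Section \ref{sec:transport} contains the comparison of sections, which is the main step. In Section \ref{sec:disin} we deduce Theorem \ref{thm:main}. In Section \ref{sec:counter} we construct maps with prescribed conditional densities and prove Theorem \ref{thm:sharp}. Theorem \ref{thm:cd} is proved in Section \ref{sec:curv}.

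\section{Partition and its regularity}\label{sec:partition}

Fix a $1$-Lipschitz map $u\colon\R^n\to\R^m$ and put
\begin{equation*}
c(x,y)=\norm{x-y}^2-\norm{u(x)-u(y)}^2\geq0.
\end{equation*}
By Zorn's lemma, every set on which $u$ is an isometry lies in a leaf. Let $R$ be the set of points that belong to exactly one leaf, and for $x\in R$ let $\cS(x)$ be that leaf. Then
\begin{equation}\label{eqn:leaf}
\cS(x)=\{y\in\R^n\mid c(x,y)=0\}\quad\text{for }x\in R.
\end{equation}
We write $P_V$ for the orthogonal projection onto a subspace $V$. The following facts are proved in \cite[Section 3]{C19} and in \cite[Section 2]{C21}; the proofs do not use the relation $m\leq n$ assumed there.

\begin{lemma}\label{lem:known}
Let $\cS$ be a leaf of $u$ and let $V_\cS$ be the span of $\cS-\cS$.
\begin{enumerate}[i)]
\item The set $\cS$ is closed and convex. There is a linear isometry $T_\cS$ of $V_\cS$ onto a subspace $W_\cS\subset\R^m$ such that $u(x)-u(y)=T_\cS(x-y)$ for $x,y\in\cS$.
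\item The set $R$ contains $\inte\cS$ and every point at which $u$ is differentiable. In particular $\lambda(\R^n\setminus R)=0$.
\item The map $P_{W_\cS}u$ is differentiable at every point of $\inte\cS$, with derivative $T_\cS P_{V_\cS}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:borel}
The set $R$ and the map $\cS\colon R\to CC(\R^n)$ are Borel. The leaves form a Borel subset of $CC(\R^n)$, on which $P_{V_\cS}$ and $P_{W_\cS}$ are Borel functions of $\cS$.
\end{lemma}
\begin{proof}
A point $x$ lies outside $R$ if and only if $c(x,y)=c(x,y')=0<c(y,y')$ for some $y,y'$. Hence $\R^n\setminus R$ is $\sigma$-compact. By \eqref{eqn:leaf} the functions $x\mapsto\dist(y,\cS(x))$ are lower semicontinuous on $R$, so the map $\cS$ is Borel.

Let $(x_j)$ be a dense sequence in $\R^n$, and let $p_j(C)$ be the point of $C\in CC(\R^n)$ nearest to $x_j$. The maps $p_j$ are continuous, and the points $p_j(C)$ are dense in $C$. Some of them therefore lie in $\inte C$. By Lemma \ref{lem:known}, $C$ is a leaf if and only if $p_j(C)\in R$ and $\cS(p_j(C))=C$ for some $j$. This is a Borel condition. Finally, $V_\cS$ is spanned by the vectors $p_i(\cS)-p_j(\cS)$, and $W_\cS$ by the vectors $u(p_i(\cS))-u(p_j(\cS))$, so the Gram--Schmidt procedure gives the last assertion.
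\end{proof}

For a finite measure $\mu\ll\lambda$, the conditional probability measures $\mu_\cS$ are those of the disintegration of $\mu$ with respect to the map $\cS$. They are unique up to a null set of the image measure $\cS_\#\mu$; see e.g.\ \cite[Theorem 5.3.1]{AGS}. The phrases ``almost every leaf'' and ``positive measure'' in Theorem \ref{thm:cd} refer to $\cS_\#\mu$.

\begin{remark}\label{rmk:unique}
Suppose that $\nu$ and $h$ satisfy \eqref{eqn:dis}, with $h_\cS$ positive and continuous on $\inte\cS$. Let $\mu=g\lambda$ be a finite measure. Since $\cS(x)=\cS$ for $x\in\inte\cS$, we have
\begin{equation}\label{eqn:cond}
\cS_\#\mu=Z\nu,\qquad\mu_\cS=Z(\cS)^{-1}gh_\cS\,\cH_{\dim\cS}|_{\inte\cS},\qquad\text{where }Z(\cS)=\int_{\inte\cS}gh_\cS\,d\cH_{\dim\cS}.
\end{equation}
Take for $g$ a Gaussian density. It follows that any two such pairs have equivalent measures $\nu$, and that their functions $h_\cS$ are proportional for almost every $\cS$.
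\end{remark}

\section{Phases of matrices}\label{sec:phases}

Let $C$ be a complex $d\times d$ matrix with $C=H_1+iH_2$, where $H_1,H_2$ are Hermitian and $H_1$ is positive definite. We call such a matrix \emph{accretive}. Diagonalising the two Hermitian forms simultaneously, we find a basis $e_1,\dots,e_d$ of $\mathbb{C}^d$ and numbers $\frac\pi2>\phi_1\geq\dots\geq\phi_d>-\frac\pi2$ such that
\begin{equation}\label{eqn:diag}
\langle Cx,x\rangle=\sum_j\abs{x_j}^2e^{i\phi_j}\quad\text{for }x=\sum_jx_je_j.
\end{equation}
The numbers $\phi_j$ are the \emph{phases} of $C$. Their tangents are the eigenvalues of $H_1^{-1}H_2$, so that
\begin{equation}\label{eqn:minmax}
\phi_j=\max_{\dim F=j}\ \min_{x\in F\setminus\{0\}}\arg\langle Cx,x\rangle.
\end{equation}
If $C$ is real, then $\overline{H_1}=H_1$ and $\overline{H_2}=-H_2$, whence $\phi_{d+1-j}=-\phi_j$. We write $\phi^+=\max\{\phi,0\}$.

The first lemma is known; see \cite{FJ,WCKQ}. We include its short proof.

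\begin{lemma}\label{lem:major}
Let $C$ be accretive, with phases $\phi_j$, and let $B$ be positive definite. Then the eigenvalues $\zeta_j$ of $B^{-1}C$ have positive real parts, and $\sum_j(\arg\zeta_j)^+\leq\sum_j\phi_j^+$.
\end{lemma}
\begin{proof}
The matrix $C'=B^{-1/2}CB^{-1/2}$ is accretive, has eigenvalues $\zeta_j$ and, by \eqref{eqn:minmax}, has phases $\phi_j$. In particular $\operatorname{Re}\zeta_j>0$. Let $C''$ be the restriction of $C'$ to the invariant subspace that corresponds to the eigenvalues of positive argument. By \eqref{eqn:minmax}, the $j$-th phase of $C''$ is at most $\phi_j$.

It remains to note that the sum of the phases of an accretive matrix equals the sum of the arguments of its eigenvalues. Indeed, both are continuous determinations of $\arg\det$ on the convex set of accretive matrices, and both vanish at the identity.
\end{proof}

If $\norm K<1$, then $\Id-K$ is accretive. We now bound its phases when $K$ is close to a matrix of low rank.

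\begin{lemma}\label{lem:two}
Let $K$ be a complex $2\times2$ matrix with $\norm K<1$. The phases of $C=\Id-K$ satisfy
\begin{equation*}
\phi_1-\phi_2\leq\frac\pi2+\arcsin\abs{\det K}.
\end{equation*}
\end{lemma}
\begin{proof}
We compute the coefficient of $s$ in $\det(C+sC^*)$ in two ways, once directly and once from \eqref{eqn:diag}. If $s_1,s_2<1$ are the singular values of $K$, this gives
\begin{equation*}
2\abs{\det C}\cos(\phi_1-\phi_2)=\abs{\tr C}^2-\tr(CC^*)=\abs{1-\tr K}^2+1-s_1^2-s_2^2.
\end{equation*}
We have $1-\tr K=\det C-\det K$ and $\abs{\det K}=s_1s_2$. The right-hand side is therefore at least
\begin{equation*}
(1-s_1^2)(1-s_2^2)-2\abs{\det C}\abs{\det K}.
\end{equation*}
Thus $\cos(\phi_1-\phi_2)\geq-\abs{\det K}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $K$ be a real $d\times d$ matrix with $\norm K<1$. Suppose that $\norm{K-K_0}\leq\epsilon<1$ for a matrix $K_0$ of rank at most $p$. Then the phases of $C=\Id-K$ satisfy
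\begin{equation*}
\sum_j\phi_j^+\leq\frac{p\pi}4+d\arcsin\epsilon.
\end{equation*}
\end{lemma}
\begin{proof}
At most $d/2$ phases are positive, so the claim is clear if $p\geq d$. Let $p<d$ and put $\eta=\arcsin\epsilon$. Every subspace of $\mathbb{C}^d$ of dimension $p+1$ contains a unit vector $v$ with $K_0v=0$, and hence with $\norm{Kv}\leq\epsilon$.

Take such a vector in the span of $e_1,\dots,e_{p+1}$. Then $\abs{\langle Cv,v\rangle-1}\leq\epsilon$, so
\begin{equation}\label{eqn:tail}
\phi_{p+1}\leq\arg\langle Cv,v\rangle\leq\eta.
\end{equation}

Next let $i,j\geq1$ and $i+j=p+1$. Let $F$ be the span of $e_1,\dots,e_i$ and let $F'$ be the span of $e_{d+1-j},\dots,e_d$. Their sum is direct and has dimension $p+1$, so it contains a vector $v$ as above. Choose non-zero $x\in F$ and $y\in F'$ whose span $\Pi$ contains $v$. The compression $K'=P_\Pi K|_\Pi$ has norm less than one and satisfies $\norm{K'v}\leq\epsilon$. Hence $\abs{\det K'}\leq\epsilon$. By \eqref{eqn:diag} and Lemma \ref{lem:two}, applied to $K'$,
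\begin{equation*}
\phi_i+\phi_j=\phi_i-\phi_{d+1-j}\leq\arg\langle Cx,x\rangle-\arg\langle Cy,y\rangle\leq\frac\pi2+\eta.
\end{equation*}
As all phases are less than $\pi/2$, we also have $\phi_i^++\phi_j^+\leq\pi/2+\eta$. Summing over $i=1,\dots,p$ gives $\sum_{i\leq p}\phi_i^+\leq p\pi/4+p\eta/2$. The remaining terms are bounded by \eqref{eqn:tail}.
\end{proof}

For integers $d\geq1$, $p\geq0$ and for $\epsilon\in[0,1)$ define
\begin{equation*}
q_{d,p}(\epsilon)=\max\Big\{\prod_{j=1}^{\lfloor d/2\rfloor}\frac1{\cos^2(\alpha_j/2)}\ \Big|\ 0\leq\alpha_j\leq\frac\pi2,\ \sum_j\alpha_j\leq\frac{p\pi}4+d\arcsin\epsilon\Big\}.
\end{equation*}
By compactness, $q_{d,p}(\epsilon)\to q_{d,p}(0)$ as $\epsilon\to0$. The logarithm of the product is convex and increasing in the $\alpha_j$, so the maximum is attained at a vertex of the polytope of constraints. For $\epsilon=0$ and $\ell=\min\{p,2\lfloor d/2\rfloor\}$, the best vertex has $\lfloor\ell/2\rfloor$ coordinates equal to $\pi/2$, one coordinate equal to $\pi/4$ if $\ell$ is odd, and the other coordinates zero. Since $\cos^{-2}(\pi/4)=2$ and $\cos^{-2}(\pi/8)=4-2\sqrt2$, we obtain
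\begin{equation}\label{eqn:limit}
\lim_{\epsilon\to0}q_{n-k,m-k}(\epsilon)=Q(n,m,k).
\end{equation}

\begin{proposition}\label{pro:det}
Let $K,B$ be real $d\times d$ matrices such that $\norm K<1$ and $B$ is symmetric and positive semi-definite. Let $M=(\Id-K)^{-1}B$ and $t\in(0,1)$. Then
\begin{equation*}
\abs{\det((1-t)\Id+tM)}\geq(1-t)^d.
\end{equation*}
If moreover $K$ is within distance $\epsilon<1$ of a matrix of rank at most $p$, then
\begin{equation*}
\abs{\det((1-t)\Id+tM)}\geq\frac1{q_{d,p}(\epsilon)}\big(1-t+t\abs{\det M}^{1/d}\big)^d.
\end{equation*}
\end{proposition}
\begin{proof}
By continuity we may assume that $B$ is positive definite. The eigenvalues $z_j$ of $M$ are the reciprocals of those of $B^{-1}(\Id-K)$. They have positive real parts by Lemma \ref{lem:major}, and the first inequality follows.

The non-real eigenvalues form at most $\lfloor d/2\rfloor$ conjugate pairs, with arguments $\pm\alpha_j$, $\alpha_j\in(0,\pi/2)$. Lemmas \ref{lem:major} and \ref{lem:sum} give $\sum_j\alpha_j\leq p\pi/4+d\arcsin\epsilon$. If $z$ has argument $\alpha$, then
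\begin{equation*}
\abs{1-t+tz}\geq\operatorname{Re}\big(e^{-i\alpha/2}(1-t+tz)\big)=\cos(\alpha/2)\,(1-t+t\abs z).
\end{equation*}
We multiply these inequalities over all eigenvalues and use Minkowski's inequality $\prod_j(1-t+t\abs{z_j})\geq(1-t+t\prod_j\abs{z_j}^{1/d})^d$.
\end{proof}

\section{Optimal transport between sections}\label{sec:transport}

Fix $1\leq k\leq\min\{m,n-1\}$ and $\epsilon\in(0,1)$, and put $d=n-k$, $p=m-k$. Fix $k$-dimensional subspaces $V\subset\R^n$ and $W\subset\R^m$. Let $E=V^\perp$, and let $\lambda_E$ and $\lambda_V$ be the Lebesgue measures on $E$ and $V$.

\begin{definition}
We denote by $\cA$ the Borel set of all $k$-dimensional leaves $\cS$ such that
\begin{equation*}
\norm{P_{V_\cS}-P_V}\leq\epsilon/2\quad\text{and}\quad\norm{P_{W_\cS}-P_W}\leq\epsilon/2.
\end{equation*}
\end{definition}

For $\cS\in\cA$ the projection $P_V$ is injective on $V_\cS$. Hence
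\begin{equation*}
\cS=\{b+f_\cS(b)\mid b\in\Delta_\cS\},
\end{equation*}
where $f_\cS\colon V\to E$ is affine and $\Delta_\cS=P_V\cS$ is a closed convex set with non-empty interior in $V$. Both depend on $\cS$ in a Borel way, as one sees from the selections $p_j$ in the proof of Lemma \ref{lem:borel}.

If $x\in\inte\cS$ and $\cS\in\cA$, then $\norm{P_{V_\cS}z}\leq\epsilon\norm z/2$ for $z\in E$, and Lemma \ref{lem:known} gives
\begin{equation}\label{eqn:small}
\norm{P_W(u(x+z)-u(x))}\leq\epsilon\norm z+o(\norm z)\quad\text{as }z\to0,\ z\in E.
\end{equation}

\begin{definition}
For $b\in V$ we define a Borel measure $\nu_b$ on $\cA$ by
\begin{equation*}
\nu_b(\cE)=\lambda_E\big(\{z\in E\mid b+z\in R,\ \cS(b+z)\in\cE\}\big).
\end{equation*}
\end{definition}

The map $z\mapsto\cS(b+z)$ that appears here is inverted by $\cS\mapsto f_\cS(b)$. Thus $\nu_b$ is $\sigma$-finite, it is concentrated on the leaves with $b\in\Delta_\cS$, and its image under $\cS\mapsto f_\cS(b)$ is at most $\lambda_E$. Conversely, let $\gamma$ be a measure concentrated on leaves with $b\in\inte\Delta_\cS$. For these leaves $b+f_\cS(b)\in R$, so
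\begin{equation}\label{eqn:back}
\gamma\leq\nu_b\quad\text{whenever the image of $\gamma$ under $\cS\mapsto f_\cS(b)$ is at most }\lambda_E.
\end{equation}

\begin{proposition}\label{pro:key}
Let $b_0,b_1\in V$, $t\in(0,1)$ and $b_t=(1-t)b_0+tb_1$. Let $\gamma$ be a Borel measure on $\cA$, concentrated on the leaves with $b_1\in\inte\Delta_\cS$. Suppose that $a_0\gamma\leq\nu_{b_0}$ for some $a_0>0$.
\begin{enumerate}[i)]
\item\label{i:one} We have $(1-t)^da_0\gamma\leq\nu_{b_t}$.
\item\label{i:two} If in addition $b_0\in\inte\Delta_\cS$ for $\gamma$-almost every $\cS$, and $a_1\gamma\leq\nu_{b_1}$ for some $a_1>0$, then
\begin{equation*}
\frac1{q_{d,p}(\epsilon)}\big((1-t)a_0^{1/d}+ta_1^{1/d}\big)^d\gamma\leq\nu_{b_t}.
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
We prove both parts together. Let $a$ be the coefficient of $\gamma$ in the asserted inequality, and in case \ref{i:one}) put $a_1=0$. By monotone convergence we may assume that $f_\cS(b_0)$ and $f_\cS(b_1)$ are bounded $\gamma$-almost everywhere. Then $\gamma$ is finite.

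Let $\sigma$ be the image of $\gamma$ under $\cS\mapsto(f_\cS(b_0),f_\cS(b_1))\in E\times E$. Put $r_s(z_0,z_1)=(1-s)z_0+sz_1$. The marginals $\sigma_i=(r_i)_\#\sigma$ satisfy $a_i\sigma_i\leq\lambda_E$ for $i=0,1$. As $b_t\in\inte\Delta_\cS$ for $\gamma$-almost every $\cS$, by \eqref{eqn:back} it suffices to show that
\begin{equation}\label{eqn:goal}
a\,(r_t)_\#\sigma\leq\lambda_E.
\end{equation}

\emph{Step 1: approximation.} Write $u_i(z)=u(b_i+z)$ and, for $\theta\in(0,1]$,
\begin{equation*}
c_\theta(z_0,z_1)=\norm{b_0-b_1}^2+\norm{z_0-z_1}^2-\theta\norm{u_0(z_0)-u_1(z_1)}^2.
\end{equation*}
Then $c_1(z_0,z_1)=c(b_0+z_0,b_1+z_1)\geq0$ and $\int c_1d\sigma=0$. For $\sigma_0$-almost every $z_0$ the point $b_0+z_0$ belongs to $R$ and its leaf $\cS$ belongs to $\cA$. For such $z_0$, by \eqref{eqn:leaf}, the equality $c_1(z_0,z_1)=0$ forces $z_1=f_\cS(b_1)$. Hence $\sigma$ is the only coupling of $\sigma_0$ and $\sigma_1$ on which $c_1$ has integral zero.

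For $\theta<1$ let $\sigma^\theta$ be a coupling of $\sigma_0$ and $\sigma_1$ that minimises the integral of $c_\theta$. The cost is continuous and the marginals have compact supports, so a minimiser exists and its support is $c_\theta$-cyclically monotone \cite[Theorems 4.1 and 5.10]{Villani}. As $\theta\uparrow1$, we have $c_\theta\to c_1$ uniformly on compact sets. Every weak limit point of $\sigma^\theta$ thus minimises the integral of $c_1$, and so equals $\sigma$. Inequality \eqref{eqn:goal} is stable under weak limits. It is therefore enough to prove it for $\sigma^\theta$, with $\theta<1$ fixed.

\emph{Step 2: a Lipschitz parametrisation.} Let $\Sigma$ be the support of $\sigma^\theta$. Cyclic monotonicity says that for every finite cyclically ordered family of points $(z_0^j,z_1^j)\in\Sigma$
\begin{equation}\label{eqn:cyc}
\sum_j\Big(\langle z_0^j,z_1^j-z_1^{j+1}\rangle-\theta\big\langle u_0(z_0^j),u_1(z_1^j)-u_1(z_1^{j+1})\big\rangle\Big)\geq0.
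\end{equation}
Let $(\xi_0,\xi_1)$ be the difference of two points of $\Sigma$. As $u$ is $1$-Lipschitz, \eqref{eqn:cyc} for these two points yields $\langle\xi_0,\xi_1\rangle\geq-\theta\norm{\xi_0}\norm{\xi_1}$. Consequently
\begin{equation*}
\norm{(1-t)\xi_0+t\xi_1}^2\geq(1-\theta)\big((1-t)^2\norm{\xi_0}^2+t^2\norm{\xi_1}^2\big).
\end{equation*}
Thus $r_t$ maps $\Sigma$ bijectively onto a compact set $Z\subset E$, and its inverse $(\varphi_0,\varphi_1)$ is Lipschitz. Extend $\varphi_0$ to a Lipschitz map on $E$, and extend $\varphi_1$ so that $(1-t)\varphi_0+t\varphi_1$ is the identity.

Let $\omega=(r_t)_\#\sigma^\theta$. Then $(\varphi_i)_\#\omega=\sigma_i$. For compact $A\subset Z$ the area formula \cite[3.2.3]{Federer} gives
\begin{equation*}
a_i\,\omega(A)\leq a_i\,\sigma_i(\varphi_i(A))\leq\lambda_E(\varphi_i(A))\leq\int_A\abs{\det D\varphi_i}\,d\lambda_E.
\end{equation*}
Since $a_0>0$, the measure $\omega$ has a density $w$, and almost everywhere
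\begin{equation}\label{eqn:jac}
a_iw\leq\abs{\det D\varphi_i},\qquad i=0,1.
\end{equation}
We have to show that $aw\leq1$ holds $\omega$-almost everywhere.

\emph{Step 3: the derivative of the transport.} For $\omega$-almost every $z$ the following statements hold: $z$ is a density point of $Z$; $w(z)>0$; the derivatives
\begin{equation*}
M_i=D\varphi_i(z),\qquad N_i=D(u_i\circ\varphi_i)(z)
\end{equation*}
exist; \eqref{eqn:jac} is valid at $z$; and, in case \ref{i:two}), $b_0+\varphi_0(z)$ lies in the relative interior of a leaf from $\cA$. Fix such a point. We have $(1-t)M_0+tM_1=\Id$, and $M_0$ is invertible by \eqref{eqn:jac}. Moreover $\norm{N_i\xi}\leq\norm{M_i\xi}$ for $\xi\in E$, so $N_i=L_iM_i$ for some linear maps $L_i\colon E\to\R^m$ of norm at most one. Put
\begin{equation*}
K=\theta L_0^*L_1,\qquad B_0=M_0^*M_1-\theta N_0^*N_1=M_0^*(\Id-K)M_1.
\end{equation*}

We claim that $B_0$ is symmetric and positive semi-definite. Take a finite cyclically ordered family $\xi_j\in E$. As $z$ is a density point, there are $z^j(s)\in Z$ with $z^j(s)=z+s\xi_j+o(s)$ as $s\downarrow0$. Apply \eqref{eqn:cyc} to the points $(\varphi_0(z^j(s)),\varphi_1(z^j(s)))$. The second factors in \eqref{eqn:cyc} sum to zero, so we may subtract $\varphi_0(z)$ and $u_0(\varphi_0(z))$ from the respective first factors. Dividing by $s^2$ and letting $s\downarrow0$, we get
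\begin{equation*}
\sum_j\langle\xi_j,B_0(\xi_j-\xi_{j+1})\rangle\geq0.
\end{equation*}
The family $0,\xi$ gives $\langle\xi,B_0\xi\rangle\geq0$. Finer and finer subdivisions of the closed curve $s\mapsto\xi\cos s+\xi'\sin s$ give $\langle\xi',B_0\xi\rangle\geq\langle\xi,B_0\xi'\rangle$ for all $\xi,\xi'\in E$. This proves the claim.

\emph{Step 4: the Jacobian estimate.} Let $M=M_1M_0^{-1}$ and $B=(M_0^{-1})^*B_0M_0^{-1}$. Then $\norm K<1$, the matrix $B$ is symmetric and positive semi-definite, $M=(\Id-K)^{-1}B$, and
\begin{equation*}
1=\abs{\det M_0}\,\abs{\det((1-t)\Id+tM)}.
\end{equation*}
Proposition \ref{pro:det} and \eqref{eqn:jac} give $1\geq(1-t)^da_0w(z)$, which settles case \ref{i:one}).

In case \ref{i:two}), estimate \eqref{eqn:small} shows that $\norm{P_WN_0\xi}\leq\epsilon\norm{M_0\xi}$ for all $\xi$, that is, $\norm{P_WL_0}\leq\epsilon$. Hence $K$ is within distance $\epsilon$ of $\theta L_0^*P_{W^\perp}L_1$, whose rank is at most $\dim W^\perp=p$. The second part of Proposition \ref{pro:det} and \eqref{eqn:jac} now give
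\begin{equation*}
1\geq\frac1{q_{d,p}(\epsilon)}\big((1-t)\abs{\det M_0}^{1/d}+t\abs{\det M_1}^{1/d}\big)^d\geq aw(z).\qedhere
\end{equation*}
\end{proof}

In codimension one there is an exact identity.

\begin{lemma}\label{lem:affine}
Let $d=1$, and let $b_0,b_1,b_t$ be as above. Then $\nu_{b_t}=(1-t)\nu_{b_0}+t\nu_{b_1}$ on the set of leaves $\cS\in\cA$ with $b_0,b_1\in\inte\Delta_\cS$.
\end{lemma}
\begin{proof}
Identify $E$ with $\R$. Let $\cE$ be a Borel set of such leaves, and consider the Borel set $Z=\{f_\cS(b_t)\mid\cS\in\cE\}$. Define $\varphi_i\colon Z\to\R$ by $\varphi_i(f_\cS(b_t))=f_\cS(b_i)$. Distinct leaves have disjoint relative interiors, so for distinct $\cS,\cS'\in\cE$ the function $f_\cS-f_{\cS'}$ has constant sign on the segment $[b_0,b_1]$. Hence both $\varphi_i$ are strictly increasing. As $(1-t)\varphi_0+t\varphi_1$ is the identity, they are Lipschitz. The area formula gives $\nu_{b_i}(\cE)=\lambda_E(\varphi_i(Z))=\int_Z\varphi_i'\,d\lambda_E$, where $\varphi_i'\geq0$ is the derivative along $Z$. Finally, $(1-t)\varphi_0'+t\varphi_1'=1$ and $\lambda_E(Z)=\nu_{b_t}(\cE)$.
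\end{proof}

\section{Disintegration of measure}\label{sec:disin}

We keep the notation of the previous section. Fix $b_*\in V$, let $\cA_*$ be the set of $\cS\in\cA$ with $b_*\in\inte\Delta_\cS$, and let $\nu_*$ be the restriction of $\nu_{b_*}$ to $\cA_*$.

\begin{lemma}\label{lem:density}
There is a Borel function $H\colon\cA_*\times V\to[0,\infty)$ such that for all Borel sets $\cE\subset\cA_*$ and $A\subset\R^n$
\begin{equation}\label{eqn:chart}
\lambda\big(A\cap\cS^{-1}(\cE)\big)=\int_\cE\int_{\inte\Delta_\cS}\mathbf 1_A\big(b+f_\cS(b)\big)H(\cS,b)\,d\lambda_V(b)\,d\nu_*(\cS).
\end{equation}
For $\nu_*$-almost every $\cS$ the function $H(\cS,\cdot)$ is positive and locally Lipschitz on $\inte\Delta_\cS$. It satisfies there \eqref{eqn:mcp}, and also \eqref{eqn:qcd} with $q_{d,p}(\epsilon)$ in place of $Q(n,m,k)$. If $d=1$, it is affine.
\end{lemma}
\begin{proof}
Let $b\neq b'$ be points of $V$ and let $r>0$. Apply Proposition \ref{pro:key} \ref{i:one}) with $b_0=b$ and $b_1=b'+r(b'-b)/\norm{b'-b}$, with $t$ such that $b_t=b'$, and with $\gamma$ a restriction of $\nu_b$. We obtain
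\begin{equation}\label{eqn:harnack}
\nu_b\leq\Big(1+\frac{\norm{b-b'}}r\Big)^d\nu_{b'}\quad\text{on }\{\cS\in\cA\mid\dist(b',V\setminus\Delta_\cS)>r\}.
\end{equation}
Taking $b'=b_*$ and letting $r\downarrow0$, we see that $\nu_b\ll\nu_*$ on $\cA_*$ for every $b\in V$. Let $H_b$ be a finite Borel density of $\nu_b$ with respect to $\nu_*$, with $H_{b_*}=1$.

Let $V_0\ni b_*$ be a countable dense $\mathbb{Q}$-linear subspace of $V$. For $\nu_*$-almost every $\cS$, by \eqref{eqn:harnack},
\begin{equation*}
H_b(\cS)\leq\Big(1+\frac{\norm{b-b'}}r\Big)^dH_{b'}(\cS)
\end{equation*}
for all $b,b'\in V_0$ and all positive rational $r<\dist(b',V\setminus\Delta_\cS)$. The choice $b=b_*$ shows that $H_{b'}(\cS)>0$ for $b'\in V_0\cap\inte\Delta_\cS$. Moreover, $b\mapsto\log H_b(\cS)$ is $d/r$-Lipschitz on the set of points of $V_0$ at distance greater than $r$ from $V\setminus\Delta_\cS$. Hence $b\mapsto H_b(\cS)$ extends from $V_0\cap\inte\Delta_\cS$ to a positive, locally Lipschitz function $H(\cS,\cdot)$ on $\inte\Delta_\cS$. We set $H=0$ elsewhere. The function $H$ is Borel, as a pointwise limit of Borel functions.

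Now fix an arbitrary $b\in V$ and a sequence $b^j\in V_0$ converging to $b$. Applying \eqref{eqn:harnack} to the pairs $(b,b^j)$ and $(b^j,b)$, we find that
\begin{equation}\label{eqn:version}
H_b(\cS)=H(\cS,b)\quad\text{for $\nu_*$-almost every $\cS$ with }b\in\inte\Delta_\cS.
\end{equation}

The boundary of each convex set $\Delta_\cS$ is $\lambda_V$-null. By Tonelli's theorem, for almost every $b$ the set $\{\cS\in\cA_*\mid b\in\partial\Delta_\cS\}$ is $\nu_*$-null, and hence also $\nu_b$-null. For such $b$, by \eqref{eqn:version}, $\nu_b=H(\cdot,b)\nu_*$ on $\cA_*$. On the other hand, Fubini's theorem on $V\times E$ gives
\begin{equation*}
\lambda\big(A\cap\cS^{-1}(\cE)\big)=\int_V\int_\cE\mathbf 1_A\big(b+f_\cS(b)\big)\,d\nu_b(\cS)\,d\lambda_V(b).
\end{equation*}
Changing the order of integration we obtain \eqref{eqn:chart}.

It remains to prove the inequalities. Let $b_0,b_1\in V_0$, and let $t\in(0,1)$ and $a_0,a_1>0$ be rational. Apply Proposition \ref{pro:key} to the restriction $\gamma$ of $\nu_*$ to the set
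\begin{equation*}
\{\cS\in\cA_*\mid b_i\in\inte\Delta_\cS\text{ and }H(\cS,b_i)\geq a_i\text{ for }i=0,1\}.
\end{equation*}
We find that almost everywhere on this set
\begin{equation*}
H(\cS,b_t)\geq\max\Big\{(1-t)^da_0,\ \frac1{q_{d,p}(\epsilon)}\big((1-t)a_0^{1/d}+ta_1^{1/d}\big)^d\Big\}.
\end{equation*}
There are countably many choices of the parameters, so one null set of leaves serves for all of them. Let $a_i\uparrow H(\cS,b_i)$, and use the continuity of $H(\cS,\cdot)$ to pass to arbitrary $b_0,b_1,t$. If $d=1$, the same reasoning with Lemma \ref{lem:affine} shows that $H(\cS,\cdot)$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the zero-dimensional leaves let $h_\cS=1$, and let $\nu$ be the image under $x\mapsto\{x\}$ of the Lebesgue measure on their union. There are at most countably many leaves of dimension $n$; on these let $h_\cS=1$ and let $\nu$ be the counting measure.

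Fix $\epsilon\in(0,1)$ and let $1\leq k\leq\min\{m,n-1\}$. The Grassmannians are compact, so the set of $k$-dimensional leaves is covered by countably many sets of the form $\cA_*$, for various $V$, $W$ and $b_*$. It can therefore be partitioned into countably many Borel sets $\cE$, each contained in some $\cA_*$. On such a set $\cE$ put
\begin{equation*}
\nu=\nu_*,\qquad h_\cS(x)=\abs[\big]{\det(P_V|_{V_\cS})}\,H(\cS,P_Vx).
\end{equation*}
The first factor is the Jacobian of the affine bijection $P_V\colon\cS\to\Delta_\cS$. Summing \eqref{eqn:chart} over all the sets $\cE$ and all $k$, and recalling that $\lambda(\R^n\setminus R)=0$, we get \eqref{eqn:dis}. By Lemma \ref{lem:density}, the functions $h_\cS$ have all the required properties, except that the constant in \eqref{eqn:qcd} is $q_{n-k,m-k}(\epsilon)$.

Carry out this construction for a sequence of $\epsilon$ tending to zero. By Remark \ref{rmk:unique}, the resulting measures $\nu$ are equivalent, and for almost every leaf the resulting functions $h_\cS$ are proportional. Inequality \eqref{eqn:qcd} is homogeneous in $h_\cS$, so it follows from \eqref{eqn:limit}.
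\end{proof}

\section{Counterexample}\label{sec:counter}

We now show that the matrices of Proposition \ref{pro:det} do arise from leaves. Let $d,p\geq1$, and let $I$ be a compact interval with non-empty interior. Let $M_s$ and $N_s$ be real matrices, of sizes $d\times d$ and $p\times d$, which are affine in $s$, with derivatives $\dot M$ and $\dot N$. Assume that
\begin{equation}\label{eqn:G}
G_{st}=M_s^*M_t-N_s^*N_t\quad\text{is symmetric and positive definite for all }s,t\in I.
\end{equation}
For $a\in\R^d$ and $s\in I$ put $\tau(a,s)=\langle M_sa,\dot Ma\rangle-\langle N_sa,\dot Na\rangle$ and
\begin{equation*}
X(a,s)=\big(M_sa,\ s-\tfrac14\tau(a,s)\big)\in\R^{d+1},\qquad Y(a,s)=\big(N_sa,\ s+\tfrac14\tau(a,s)\big)\in\R^{p+1}.
\end{equation*}
Both maps are affine in $s$. Let $J=\abs{\det DX}$. As $\tau$ is quadratic in $a$, we have $J(0,s)=\abs{\det M_s}$, which is positive by \eqref{eqn:G}.

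\begin{proposition}\label{pro:real}
Let $k\geq1$. There are an open ball $U\subset\R^d$ centred at the origin and a $1$-Lipschitz map $u\colon\R^{d+k}\to\R^{p+k}$ with the following properties.
\begin{enumerate}[i)]
\item For $a\in U$, the set $X(a,\inte I)\times\R^{k-1}$ is a relatively open subset of a $k$-dimensional leaf $\cS_a$ of $u$.
\item Subsets of $U$ of positive measure correspond to sets of leaves $\cS_a$ of positive $\nu$-measure.
\item For almost every $a\in U$, the function $(s,y)\mapsto h_{\cS_a}(X(a,s),y)$ on $\inte I\times\R^{k-1}$ is a constant multiple of $J(a,s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $G_{st}(a,a')=\langle a,G_{st}a'\rangle$. Then $G_{ts}=G_{st}^*=G_{st}$, and
\begin{equation*}
(s-t)\tau(a,s)=G_{ss}(a,a)-G_{st}(a,a),\qquad(s-t)\tau(a',t)=G_{st}(a',a')-G_{tt}(a',a').
\end{equation*}
Therefore
\begin{equation}\label{eqn:identity}
\begin{aligned}
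&\norm{X(a,s)-X(a',t)}^2-\norm{Y(a,s)-Y(a',t)}^2\\
&\quad=G_{ss}(a,a)+G_{tt}(a',a')-2G_{st}(a,a')-(s-t)\big(\tau(a,s)-\tau(a',t)\big)\\
&\quad=G_{st}(a-a',a-a').
\end{aligned}
\end{equation}
This is non-negative, and it vanishes only for $a=a'$.

If $X(a,s)=X(a',t)$, then \eqref{eqn:identity} gives $a=a'$ and $Y(a,s)=Y(a',t)$. Adding the last coordinates of $X$ and $Y$, we get $s=t$. So $X$ is injective, and $Y\circ X^{-1}$ is $1$-Lipschitz on $X(\R^d\times I)$. By Kirszbraun's theorem \cite[2.10.43]{Federer} it extends to a $1$-Lipschitz map $v\colon\R^{d+1}\to\R^{p+1}$. Put $u(x,y)=(v(x),y)$ for $y\in\R^{k-1}$.

Choose $U$ so that $J>0$ on $U\times I$. Then $X$ is a diffeomorphism on $U\times\inte I$, and the set $O=X(U\times\inte I)\times\R^{k-1}$ is open. By \eqref{eqn:identity}, $u$ is an isometry on $X(a,\inte I)\times\R^{k-1}$, and a leaf $\cS_a$ containing this set meets $O$ in no other point. A convex set has the same dimension as its intersection with any open set that meets it. Thus $\dim\cS_a=k$, which proves the first assertion. The leaves $\cS_a$ are pairwise distinct.

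Let $g$ be a Gaussian density. By the change of variables formula, the measure $g\mathbf 1_O\lambda$ is the image of $g(X(a,s),y)J(a,s)\,ds\,dy\,da$ under $(a,s,y)\mapsto(X(a,s),y)$. For fixed $a$ this map is an affine parametrisation of $\cS_a\cap O$. We have thus written down a disintegration of $g\mathbf 1_O\lambda$ with respect to the leaves. Comparing it with \eqref{eqn:cond}, we obtain the other two assertions.
\end{proof}

\begin{example}
Let $d=2$, $p=k=1$, $I=[-\frac15,\frac15]$ and
\begin{equation*}
M_s=\begin{pmatrix}1&s\\-s&1\end{pmatrix},\qquad N_s=\begin{pmatrix}\frac12&4s\end{pmatrix},\qquad\text{so that}\qquad G_{st}=\begin{pmatrix}\frac34+st&-s-t\\-s-t&1-15st\end{pmatrix}.
\end{equation*}
The last matrix is positive definite at the four corners of $I\times I$, and hence on all of $I\times I$. We obtain a map from $\R^3$ to $\R^2$ with a set of one-dimensional leaves of positive measure on which the density is $C^2$-close to a multiple of $1+s^2$ for $\abs s<\frac15$. Such a density is not log-concave.
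\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $d=n-k$ and $p=m-k$. Consider first the map $u(x,y)=(\norm x,y,0)$, where $x\in\R^{d+1}$ and $y\in\R^{k-1}$. Its leaves have dimension $k$, and $h_\cS(x,y)$ is proportional to $\norm x^d$. This shows that the exponent in \eqref{eqn:mcp} is optimal. If $\ell=0$, then $Q'<1$, and for this map \eqref{eqn:qcd} with $Q'$ fails when the two points coincide. So let $\ell\geq1$.

Let $L_-,L_+$ be real $p\times d$ matrices of norm less than one, let $C=\Id-L_-^*L_+$, and let $B$ be symmetric and positive definite. Put $M=C^{-1}B$ and, for $s\in I=[-1,1]$,
\begin{equation*}
M_s=\frac{1-s}2\Id+\frac{1+s}2M,\qquad N_s=\frac{1-s}2L_-+\frac{1+s}2L_+M.
\end{equation*}
Then
\begin{equation*}
G_{-1,-1}=\Id-L_-^*L_-,\qquad G_{-1,1}=G_{1,-1}=B,\qquad G_{1,1}=M^*(\Id-L_+^*L_+)M.
\end{equation*}
Every $G_{st}$ is a convex combination of these matrices, so \eqref{eqn:G} holds.

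We choose $L_\pm$ and $B$ block diagonal, with two kinds of blocks acting on $\R^2$. On such a block write
\begin{equation*}
C=C_0+\begin{pmatrix}0&\beta\\-\beta&0\end{pmatrix},\qquad\tan\phi=\frac{\abs\beta}{\sqrt{\det C_0}},\quad\phi\in[0,\pi/2),
\end{equation*}
with $C_0$ symmetric. The eigenvalues of $C_0^{-1}C$ are $1\pm i\tan\phi$. We take $B=C_0/\cos\phi$. Then $M$ has eigenvalues $e^{\pm i\phi}$, and the block contributes the factor $\cos^2(\phi/2)+s^2\sin^2(\phi/2)$ to $\det M_s$. The blocks depend on parameters $r\in(0,1)$ and $\alpha\in(0,\pi/2)$.

In a block of the first kind, $L_\pm$ take values in $\R^2$, $L_-=r\Id$, and $L_+$ is $r$ times the rotation by $\alpha$. Then
\begin{equation*}
\tan\phi=\frac{r^2\sin\alpha}{1-r^2\cos\alpha}\longrightarrow\cot\frac\alpha2\quad\text{as }r\uparrow1.
\end{equation*}
In a block of the second kind, $L_\pm$ take values in $\R$, $L_-=r(\cos\alpha,\sin\alpha)$ and $L_+=r(1,0)$. As $r\uparrow1$,
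\begin{equation*}
\tan^2\phi\longrightarrow\frac{\frac14\sin^2\alpha}{1-\cos\alpha-\frac14\sin^2\alpha}=\frac{1+\cos\alpha}{3-\cos\alpha}.
\end{equation*}
Letting then $\alpha\downarrow0$, we can make $\phi$ arbitrarily close to $\pi/2$ in the first case and to $\pi/4$ in the second.

Take $\lfloor\ell/2\rfloor$ blocks of the first kind and, if $\ell$ is odd, one block of the second kind. They use $2\lceil\ell/2\rceil\leq d$ coordinates in $\R^d$ and $\ell\leq p$ coordinates in $\R^p$. Complete $L_\pm$ by zeros and $B$ by the identity. Then
\begin{equation}\label{eqn:profile}
J(0,s)=\prod_j\big(\cos^2(\phi_j/2)+s^2\sin^2(\phi_j/2)\big),\qquad\phi_j>0.
\end{equation}
Thus $J(0,\pm1)=1$, while $J(0,0)$ is arbitrarily close to $1/Q(n,m,k)$. Choose the parameters so that $J(0,0)<1/Q'$. For some $s<1$ and all $a$ near the origin we then have
\begin{equation*}
J(a,0)<\frac1{Q'}\min\{J(a,-s),J(a,s)\}.
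\end{equation*}
By Proposition \ref{pro:real}, inequality \eqref{eqn:qcd} with the constant $Q'$ and $t=1/2$ fails on $\cS_a$ for almost every such $a$.
\end{proof}

\section{Curvature-dimension condition}\label{sec:curv}

We need the condition of Bakry and \'Emery only on flat spaces, with the range of parameters used in \cite{Klartag,C19}.

\begin{definition}
Let $\Omega$ be an open convex subset of a $k$-dimensional Euclidean space, let $\kappa\in\R$ and let $N\in(-\infty,1)\cup[k,\infty]$. A measure $e^{-\psi}\cH_k|_\Omega$, with $\psi$ smooth, satisfies $CD(\kappa,N)$ if along every line, parametrised by arc length,
\begin{equation}\label{eqn:cd}
\psi''\geq\kappa+\frac{(\psi')^2}{N-k}.
\end{equation}
The last term is omitted if $N=\infty$ or $N=k$, and for $N=k$ the function $\psi$ has to be constant. If $\psi$ is only locally Lipschitz and \eqref{eqn:cd} holds on every line in the sense of distributions, we say that $CD(\kappa,N)$ holds \emph{weakly}.
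\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:cd}]
Let $e^{-\rho}$ be the density of $\mu$. By \eqref{eqn:cond}, we may normalise $h_\cS$ so that $\mu_\cS=e^{-\rho}h_\cS\cH_k$ on $\Omega\cap\inte\cS$. If $k=n$, then $h_\cS$ is constant and there is nothing to prove. Let $d=n-k\geq1$ and $Q=Q(n,m,k)$.

We prove \ref{i:near}). Let $g$ be the least concave majorant of $h_\cS^{1/d}$ on $\inte\cS$; envelopes are used in the same way in \cite{Milman}. By Carath\'eodory's theorem \cite[Corollary 17.1.5]{Rockafellar}, $g(x)$ is the supremum of $\sum_it_ih_\cS(x_i)^{1/d}$ over all representations $x=\sum_it_ix_i$ as a convex combination of $k+1$ points of $\inte\cS$. Such a combination can be formed in $j=\lceil\log_2(k+1)\rceil$ rounds of combinations of pairs. Applying \eqref{eqn:qcd} in each round, we get
\begin{equation*}
h_\cS\leq g^d\leq Q^jh_\cS.
\end{equation*}
Put $\mu'_\cS=e^{-\rho}g^d\cH_k$ on $\Omega\cap\inte\cS$, and let $\chi=-d\log g$. As $g$ is positive and concave, $\chi$ is locally Lipschitz and $\chi''\geq(\chi')^2/d$ along every line, in the sense of distributions.

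If $N=\infty$, then $(\rho+\chi)''\geq\kappa$ follows at once. If $N=n$, then $\rho$ is constant and $\kappa\leq0$, and \eqref{eqn:cd} follows because $N-k=d$. In the remaining cases $(N-n)(N-k)>0$. As in \cite{Klartag,C19}, we then use the identity
\begin{equation*}
\frac{x^2}{N-n}+\frac{y^2}d-\frac{(x+y)^2}{N-k}=\frac{\big(dx-(N-n)y\big)^2}{d(N-n)(N-k)},\qquad x,y\in\R,
\end{equation*}
whose right-hand side is non-negative. It gives
\begin{equation*}
(\rho+\chi)''\geq\kappa+\frac{(\rho')^2}{N-n}+\frac{(\chi')^2}d\geq\kappa+\frac{(\rho'+\chi')^2}{N-k}.
\end{equation*}
Thus $\mu'_\cS$ satisfies $CD(\kappa,N)$ weakly.

In the situation of \ref{i:true}) we have $Q=1$, so $\mu_\cS=\mu'_\cS$, and only the smoothness of $h_\cS$ has to be checked. For $k=n-1$ the function $h_\cS$ is affine by Theorem \ref{thm:main}. For $k=m$ we use the main theorem of \cite{C19,C21} for a Gaussian measure: on almost every leaf of dimension $m$, the conditional measure makes $\inte\cS$ a weighted Riemannian manifold, and so has a smooth positive density. By \eqref{eqn:cond}, $h_\cS$ is smooth.

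We prove \ref{i:false}). Here $\ell\geq1$. Let $u$ be a map constructed in the proof of Theorem \ref{thm:sharp}, so that \eqref{eqn:profile} holds with at least one factor. The function $-\log J(0,\cdot)$ has a critical point at $s=0$, with second derivative $-2\beta$, where now $\beta=\sum_j\tan^2(\phi_j/2)>0$.

Fix $x_0\in\Omega$. For $\delta>0$ consider the $1$-Lipschitz map $x\mapsto\delta u((x-x_0)/\delta)$. Its leaves and their densities are those of $u$, rescaled. For small $\delta$ and $a$, the leaf $x_0+\delta\cS_a$ contains the segment $s\mapsto x_0+\delta(X(a,s),0)$, $\abs s<1$. This segment lies in $\Omega$ and is traversed with constant speed at most $2\delta$. By Proposition \ref{pro:real}, for almost every such $a$ the conditional measure has a smooth density near the segment, and along the segment this density is proportional to $e^{-\psi}$, where
\begin{equation*}
\psi(s)=\rho\big(x_0+\delta(X(a,s),0)\big)-\rho(x_0)-\log J(a,s).
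\end{equation*}
As $(\delta,a)\to0$, the function $\psi$ converges to $-\log J(0,\cdot)$ in $C^2([-1,1])$. For all small $\delta$ and $a$ it therefore has a critical point in $(-1,1)$ at which $\psi''\leq-\beta$. With respect to arc length, the first derivative at this point is zero and the second derivative is at most $-\beta/(4\delta^2)$. Fix $\delta$ so small that $-\beta/(4\delta^2)<\kappa'$. Then \eqref{eqn:cd} with $\kappa'$ fails near this point, whatever the value of $N'$. The leaves in question meet $\Omega$, so by Proposition \ref{pro:real} and \eqref{eqn:cond} they form a set of positive measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AKP} L. Ambrosio, B. Kirchheim, A. Pratelli, Existence of optimal transport maps for crystalline norms, \emph{Duke Math. J.} 125 (2004).

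\bibitem{BD} S. Bianchini, S. Daneri, On Sudakov's type decomposition of transference plans with norm costs, \emph{Mem. Amer. Math. Soc.} 251 (2018); arXiv:1311.1918.

\bibitem{CFM} L. Caffarelli, M. Feldman, R. J. McCann, Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs, \emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem{Caravenna} L. Caravenna, A proof of Sudakov theorem with strictly convex norms, \emph{Math. Z.} 268 (2011).

\bibitem{CD} L. Caravenna, S. Daneri, The disintegration of the Lebesgue measure on the faces of a convex function, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{C19} K. J. Ciosmak, Leaves decompositions in Euclidean spaces and optimal transport of vector measures, arXiv:1905.02182 (2019).

\bibitem{C21} K. J. Ciosmak, Leaves decompositions in Euclidean spaces, \emph{J. Math. Pures Appl.} 154 (2021); arXiv:2108.07193.

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

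\bibitem{FJ} S. Furtado, C. R. Johnson, Spectral variation under congruence, \emph{Linear Multilinear Algebra} 49 (2001).

\bibitem{GM} M. Gromov, V. D. Milman, Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces, \emph{Compositio Math.} 62 (1987).

\bibitem{Klartag} B. Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017).

\bibitem{Larman} D. G. Larman, A compact set of disjoint line segments in $E^3$ whose end set has positive measure, \emph{Mathematika} 18 (1971).

\bibitem{LS} L. Lov\'asz, M. Simonovits, Random walks in a convex body and an improved volume algorithm, \emph{Random Structures Algorithms} 4 (1993).

\bibitem{McCann} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).

\bibitem{MPW} R. J. McCann, B. Pass, M. Warren, Rectifiability of optimal transportation plans, \emph{Canad. J. Math.} 64 (2012).

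\bibitem{Milman} E. Milman, The quasi curvature-dimension condition with applications to sub-Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 74 (2021); arXiv:1908.01513.

\bibitem{Minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962).

\bibitem{Ohta} S. Ohta, On the measure contraction property of metric measure spaces, \emph{Comment. Math. Helv.} 82 (2007).

\bibitem{PW} L. E. Payne, H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960).

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Sturm} K.-T. Sturm, On the geometry of metric measure spaces II, \emph{Acta Math.} 196 (2006).

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{WCKQ} D. Wang, W. Chen, S. Z. Khong, L. Qiu, On the phases of a complex matrix, \emph{Linear Algebra Appl.} 593 (2020); arXiv:1904.07211.

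\end{thebibliography}

\end{document}
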